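\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\allowdisplaybreaks
\makeatletter
\def\subsection{\@startsection{subsection}{2}%
	\z@{.5\linespacing\@plus.7\linespacing}{.3\linespacing}%
	{\normalfont\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wA}{\widetilde{A}}

\begin{document}

\title[Herrero's Problem for Positive Semigroups]
{Herrero's Problem for Positive Semigroups on Banach Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Herrero asked whether every hypercyclic operator is weakly mixing, and
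De la Rosa and Read showed that the answer is no. We answer the same question
negatively for $C_0$-semigroups, by means of semigroups that are positive and
uniformly continuous. Such a counterexample exists on a separable real Banach
lattice exactly when the lattice has no strong unit, and the remaining lattices
carry no positive hypercyclic operator at all. On $\ell^p$ the semigroup can be
chosen to consist of matrices with strictly positive entries. In the opposite
direction, hypercyclic lattice homomorphisms and hypercyclic almost interval
preserving operators are always weakly mixing.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In what follows, $E \neq \{0\}$ is a separable real Banach lattice with
positive cone $E_+$. Operators are bounded and linear. An operator $T$ on $E$
is {\em positive} if $T(E_+) \subset E_+$, and a semigroup is positive if all
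its members are. A {\em strong unit} is a vector $e \in E_+$ such that each
$x \in E$ satisfies $|x| \leq \lambda e$ for some $\lambda > 0$. Our purpose is
to decide whether hypercyclicity implies weak mixing for semigroups and for
positive operators. Background on linear dynamics can be found in
\cite{BM,GEP}, and on Banach lattices in \cite{MN}.

A $C_0$-semigroup $(T_t)_{t \geq 0}$ on a separable Banach space is
{\em hypercyclic} if it has a dense orbit. Equivalently, it is
{\em topologically transitive}: for all nonempty open sets $U$ and $V$, there
is $t$ with $T_t(U) \cap V \neq \emptyset$. It is {\em weakly mixing} if
$(T_t \oplus T_t)_{t \geq 0}$ is hypercyclic. The same terms apply to an
operator $T$, with the powers $T^n$ in place of the $T_t$. B\`es and Peris
\cite{BP} proved that an operator is weakly mixing if and only if it satisfies
the Hypercyclicity Criterion.

Herrero \cite{H} asked whether all hypercyclic operators are weakly mixing.
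De la Rosa and Read \cite{DR} built a counterexample on a specially constructed
Banach space, and Bayart and Matheron \cite{BM07} obtained counterexamples on
the classical spaces, including Hilbert space. We address two questions that
these works leave unanswered.
\begin{itemize}
\item Is every hypercyclic $C_0$-semigroup weakly mixing?
\item Is every positive hypercyclic operator weakly mixing?
\end{itemize}
The first is the continuous-time form of Herrero's problem (see \cite{CP} and
\cite[Chapter~7]{GEP}), and we know of no published solution. We have not found
the second stated in print. It is suggested by the standard classes for which
hypercyclicity has been characterized: weighted shifts \cite{S}, shifts on
trees \cite{GP}, composition operators on $L^p$ \cite{BDP} and semigroups
induced by semiflows \cite{K}. For positive weights all of these are positive,
and in all of them hypercyclicity implies weak mixing.

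Our main theorem gives a negative answer to both questions at once, and
determines the lattices on which this can be done.

\begin{theorem}\label{main}
For a separable real Banach lattice $E \neq \{0\}$, the following conditions
are equivalent:
\begin{itemize}
\item [$(H1)$] $E$ has no strong unit;
\item [$(H2)$] $E$ carries a positive hypercyclic operator;
\item [$(H3)$] $E$ carries a positive hypercyclic $C_0$-semigroup;
\item [$(H4)$] $E$ carries a positive hypercyclic operator that is not weakly
               mixing;
\item [$(H5)$] for each $\eps > 0$ there is a positive compact operator $A$ on
               $E$ with $\|A\| < \eps$ such that $(e^{tA})_{t \geq 0}$ is
               hypercyclic and is not weakly mixing.
\end{itemize}
\end{theorem}

The equivalence of the first three conditions is a lattice counterpart of the
existence theorems of Ansari \cite{A} and Bernal-Gonz\'alez \cite{Be} for
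operators, and of Berm\'udez, Bonilla and Martin\'on \cite{BBM} for semigroups.
For the classical lattices we obtain the following.

\begin{corollary}\label{classical}
Let $E$ be an infinite-dimensional separable real space $L^p(\mu)$ with
$1 \leq p < \infty$, or the real space $C_0(\Omega)$, where $\Omega$ is locally
compact, Hausdorff, second countable and not compact. Then $E$ carries a
positive uniformly continuous semigroup $(T_t)_{t \geq 0}$ that is not weakly
mixing, although $T_t$ is hypercyclic for every $t > 0$.
\end{corollary}

Example~\ref{irreducible} shows that on $\ell^p$ all the matrix entries of
$T_t$, $t > 0$, can be made strictly positive. Real scalars are needed in these
statements (see Example~\ref{scalars}). If positivity is not required, the
semigroup problem has a negative answer over $\C$ as well.

\begin{theorem}\label{complex}
Each of the complex spaces $c_0$ and $\ell^p$, $1 \leq p < \infty$, carries a
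uniformly continuous hypercyclic semigroup that is not weakly mixing.
\end{theorem}

Our last result identifies order properties that do force weak mixing. An
operator $T$ on $E$ is a {\em lattice homomorphism} if $|Tx| = T|x|$ for all
$x$. It is {\em almost interval preserving} if it is positive and $T[0,x]$ is
dense in $[0,Tx]$ for all $x \in E_+$. Composition operators with positive
weights are of the first kind, and backward shifts on trees with positive
weights are of the second.

\begin{theorem}\label{homo}
Let $T$ be a hypercyclic operator on $E$. If $T$ is a lattice homomorphism, or
if $T$ is almost interval preserving, then $T$ is weakly mixing.
\end{theorem}

Section~\ref{proofs} contains the proofs. We rule out weak mixing by means of a
nonzero bounded bilinear form for which the generator is symmetric. This
obstruction, with a form obtained by applying a functional to a product of
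polynomials, comes from \cite{DR,BM07}. We reach prescribed vectors by attaching
long nilpotent chains, which is the mechanism behind the hypercyclicity of
$I+B$ and $e^{tB}$ for backward shifts $B$ (see \cite{S,DSW} and
\cite[Chapter~2]{BM}). The new ingredients are Lemma~\ref{moments}, which
corrects the functional by solving a linear system whose size does not depend
on time, and Lemma~\ref{step}, which combines the two mechanisms using only
positive nilpotent operators. Section~\ref{examples} tests the hypotheses and
conclusions of our theorems on examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of the main results}\label{proofs}

\subsection*{Proof of Theorem \ref{main}}

Clearly $(H4) \Rightarrow (H2)$ and $(H5) \Rightarrow (H3)$.

Suppose that $E$ has a strong unit $e$. Then $E$ is the union of the closed sets
$n[-e,e]$. By Baire's theorem $[-e,e]$ has nonempty interior, and hence so does
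$E_+ \supset [0,2e]$. No positive operator maps a point of this interior into
the nonempty open set $E \setminus E_+$. Thus no positive operator or semigroup
is topologically transitive, and each of $(H2)$ and $(H3)$ implies $(H1)$.

It remains to derive $(H4)$ and $(H5)$ from $(H1)$. This takes four lemmas. The
first one provides positive coordinates on $E$.

\begin{lemma}\label{coordinates}
If $E$ has no strong unit, then there are vectors $e_k \in E_+$ and positive
functionals $e_k^* \in E^*$ $(k \in \N)$ such that $e_k^*(e_k) = 1$,
$e_k^*(e_l) = 0$ for $k \neq l$, and the ideal
$$
D = \{x \in E : e_k^*(|x|) = 0 \text{ for all but finitely many } k\}
$$
is dense in $E$.
\end{lemma}

\begin{proof}
Let $(x_j)$ be dense in $E$ and put
$a = \sum_j 2^{-j}|x_j|/(1+\|x_j\|)$. Every closed ideal containing $a$ equals
$E$, and no nonzero vector is disjoint from $a$. Since $a$ is not a strong unit,
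some $c \in E_+$ is dominated by no multiple of $a$. For $\delta > 0$, consider
the disjoint vectors
$$
p_\delta = (a - \delta c)^+ \ \ \text{ and } \ \ q_\delta = (\delta c - a)^+ .
$$
Note that $q_\delta$ increases with $\delta$ and is nonzero, so
$q_\delta \wedge a \neq 0$. Moreover, $p_\delta \to a$ as $\delta \to 0$. We can
therefore choose $\delta_1 > \delta_2 > \cdots$ tending to $0$ such that
$$
e_k = q_{\delta_k} \wedge p_{\delta_{k+1}} \neq 0 \ \ \ \ (k \in \N).
$$
If $\delta_l \leq \delta$, then $e_l \leq q_\delta$, so $e_l$ is disjoint from
$p_\delta$. In particular, the $e_k$ are pairwise disjoint.

Take a positive functional $f_k$ with $f_k(e_k) = 1$ and define
$$
e_k^*(x) = \sup_{n \in \N} f_k(x \wedge n e_k) \ \ \ \ (x \in E_+).
$$
This map is positively homogeneous, and it is additive because
$$
(x+y) \wedge ne_k \leq x \wedge ne_k + y \wedge ne_k \leq (x+y) \wedge 2ne_k.
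$$
It extends to a positive functional dominated by $f_k$, which equals $1$ at
$e_k$ and vanishes on all vectors disjoint from $e_k$. Hence $D$ contains every
$p_\delta$. The closure of $D$ is then a closed ideal containing $a$, so it
equals $E$.
\end{proof}

In the next two lemmas, $\F$ is $\R$ or $\C$. A linear functional on the algebra
$\F[[z]]$ of formal power series has {\em order at most $n$} if it vanishes on
$z^{n+1}\F[[z]]$.

\begin{lemma}\label{moments}
Let $\varphi$ have order at most $n$, let $p,q \in \F[z]$ with $p(0) \neq 0$,
and put $r_t = e^{tz}p - q$. There are an integer $m > n$ and, for all large
$t$, functionals $\varphi_t$ of order at most $m$ such that, for every
$k \geq 0$,
$$
\varphi_t(z^k) \to \varphi(z^k), \ \ \ \varphi_t(z^k r_t) \to 0
\ \ \text{ and } \ \ \varphi_t(z^k r_t^2) \to 0 \ \ \ \text{ as } t \to \infty.
$$
\end{lemma}

\begin{proof}
Put $R_t(\zeta) = r_t(\zeta/t) = e^\zeta p(\zeta/t) - q(\zeta/t)$. As
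$t \to \infty$, the series $R_t$ converges coefficientwise to
$R = p(0)e^\zeta - q(0)$.

Suppose that $f$, $g$ and $fR + gR^2$ are polynomials. The functions
$1, e^\zeta, e^{2\zeta}$ are linearly independent over $\F[\zeta]$ and
$p(0) \neq 0$, so $g = 0$ and then $f = 0$. Thus the $2n+2$ series
$$
\zeta^k R^j \ \ \ \ (0 \leq k \leq n, \ j \in \{1,2\})
$$
are linearly independent modulo polynomials. Consequently, for some $m > n$, the
matrix formed by their coefficients of degrees $n+1,\ldots,m$ has rank $2n+2$.
The corresponding matrices for the series $\zeta^k R_t^j$ converge to this one.
For large $t$ they therefore have right inverses that are bounded independently
of $t$.

We define a functional $\psi_t$ of order at most $m$ on $\F[[\zeta]]$. For
$k \leq n$, let $\psi_t(\zeta^k) = t^{k-n}\varphi(z^k)$. These values are bounded
for $t \geq 1$. Using the right inverses, choose the values $\psi_t(\zeta^k)$
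for $n < k \leq m$, bounded independently of $t$, so that
$$
\psi_t(\zeta^k R_t^j) = 0 \ \ \ \ (0 \leq k \leq n, \ j \in \{1,2\}).
$$
Finally, let $\varphi_t(f) = t^n \psi_t\big(f(\zeta/t)\big)$. Then
$$
\varphi_t(z^k r_t^j) = t^{n-k}\,\psi_t(\zeta^k R_t^j)
\ \ \ \ (k \geq 0, \ j \in \{0,1,2\}).
$$
For $k \leq n$, this equals $\varphi(z^k)$ if $j = 0$ and equals $0$ if
$j \in \{1,2\}$. For $k > n$, it is $O(1/t)$, while $\varphi(z^k) = 0$.
\end{proof}

\begin{lemma}\label{laurent}
Given $C,N \in \N$, there are an integer $L > C$ and scalars $h_k, h_k'$ such
that the Laurent polynomial $h(\zeta) = \sum_{k=C+1}^{L} h_k \zeta^{-k}$
satisfies
$$
e^\zeta h(\zeta) \in 1 + \sum_{k=C+1}^{L} h_k' \zeta^{-k} + \zeta^N \F[[\zeta]].
$$
\end{lemma}

\begin{proof}
For $-C \leq j < N$, the coefficient of $\zeta^j$ in $e^\zeta h(\zeta)$ is
$\sum_{k > C} h_k/(j+k)!$. The sequences $\big(1/(j+k)!\big)_{k > C}$, indexed by
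$j$, are linearly independent, since each is of smaller order than the preceding
one as $k \to \infty$. Hence these $C+N$ coefficients can be prescribed
arbitrarily by a finitely supported sequence $(h_k)_{k>C}$.
\end{proof}

From now on we assume $(H1)$ and fix $e_k$, $e_k^*$ and $D$ as in
Lemma~\ref{coordinates}. A {\em model of order $n$} consists of a finite set
$F \subset \N$, vectors $y_i \in D \cap E_+$ and real polynomials $\pi_i$ of
degree at most $n$ ($i \in F$), and a functional $\varphi$ of order at most $n$,
such that the maps
$$
Ax = \sum_{i \in F} e_i^*(x)\, y_i \ \ \text{ and } \ \
\pi x = \sum_{i \in F} e_i^*(x)\, \pi_i \ \ \ \ (x \in E)
$$
have the following properties:
\begin{itemize}
\item [(M1)] $A$ is nilpotent;
\item [(M2)] $\pi A x \equiv z\,\pi x \pmod{z^{n+1}}$ for all $x \in E$;
\item [(M3)] every real polynomial of degree at most $n$ is a linear combination
             of the $\pi_i$ with nonnegative coefficients.
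\end{itemize}
The {\em operator} of the model is $A$, which is positive and of finite rank.
The {\em form} of the model is the bounded bilinear form
$\beta(x,y) = \varphi(\pi x \cdot \pi y)$. By (M2),
\begin{equation}\label{symmetric}
\beta(Ax,y) = \beta(x,Ay) \ \ \text{ for all } x,y \in E.
\end{equation}

\begin{lemma}\label{step}
Consider a model with operator $A$ and form $\beta$. Let $u,v \in E$ and
$\eps > 0$. There are a model with operator $A'$ and form $\beta'$, a vector
$u' \in E$ and an integer $t \geq 1$ such that
$$
\|A' - A\| < \eps, \ \ \ \|\beta' - \beta\| < \eps, \ \ \
\|u' - u\| < \eps \ \ \text{ and } \ \ \|e^{tA'}u' - v\| < \eps.
$$
\end{lemma}

\begin{proof}
Since $D$ is dense, we may assume that $u,v \in D$. By (M3), $\pi_i(0) \neq 0$
for some $i \in F$. After adding a small multiple of $e_i$ to $u$, we may also
assume that $p = \pi u$ satisfies $p(0) \neq 0$. Put $q = \pi v$, and let $r_t$,
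$m$ and $\varphi_t$ be given by Lemma~\ref{moments}.

Call an index $k \notin F$ {\em fresh} if $e_k^*$ vanishes at $|u|$, at $|v|$
and at every $y_i$ with $i \in F$. All but finitely many indices are fresh. When
we give one of the vectors $e_k$ a new name, a star on that name denotes the
functional $e_k^*$. The integer $t$ will be chosen last. Constants in $O(\cdot)$
may depend on all the other choices, but not on $t$.

\medskip
\noindent {\bf Step 1.} Passing from order $n$ to order $m$.

\medskip
Choose distinct vectors
$$
a_{n+1},\ldots,a_m, \ \ \ b_{n+1},\ldots,b_m, \ \ \ g_0,\ldots,g_m
$$
among the $e_k$ with fresh index. Let $G$ be the set of their indices and $W$
their linear span. For $i \in F$, property (M2) at $x = e_i$ gives a real number
$\lambda_i$ with
\begin{equation}\label{defect}
z\pi_i = \pi y_i + \lambda_i z^{n+1}.
\end{equation}
For $\delta > 0$, define a positive operator $\wA$ by
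\begin{align*}
\wA x = Ax
&+ \delta \sum_{i \in F} e_i^*(x)\,
   \big(\lambda_i^+ a_{n+1} + \lambda_i^- b_{n+1}\big)\\
&+ \delta \sum_{k=n+1}^{m-1} \big(a_k^*(x)\,a_{k+1} + b_k^*(x)\,b_{k+1}\big)
 + \delta \sum_{k=0}^{m-1} g_k^*(x)\,g_{k+1}.
\end{align*}
Fix $\delta$ so small that $\|\wA - A\| < \eps/2$ and $\delta\|g_0\| < \eps/2$.
The operator $\wA$ does not depend on $t$. It leaves $W$ invariant and is
nilpotent on $W$, and $\wA - A$ takes its values in $W$. By induction,
$\wA^j x - A^j x \in W$ for all $j$ and $x$. Thus $\wA^N = 0$ for some
$N \in \N$.

Let $\sigma_t x$ be the polynomial of degree at most $m$ that is congruent
modulo $z^{m+1}$ to $\pi x + \alpha x + r_t \cdot \gamma x$, where
$$
\alpha x = \sum_{k=n+1}^{m} \delta^{n-k}\big(a_k^*(x) - b_k^*(x)\big) z^k
\ \ \text{ and } \ \
\gamma x = \sum_{k=0}^{m} \delta^{-k-1} g_k^*(x)\, z^k.
$$
We claim that
\begin{equation}\label{intertwine}
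\sigma_t \wA x \equiv z\,\sigma_t x \pmod{z^{m+1}} \ \ \ \ (x \in E).
\end{equation}
Both sides depend only on the numbers $e_i^*(x)$ with $i \in F \cup G$, so it is
enough to take $x = e_i$ for such $i$. For $i \in G$, the claim is immediate
from the definitions. For $i \in F$, freshness gives $\sigma_t y_i = \pi y_i$.
Hence $\sigma_t \wA e_i = \pi y_i + \lambda_i z^{n+1}$, and the claim follows
from (\ref{defect}).

Let $P$ be the convex cone generated by the vectors $e_i$ ($i \in F$), $a_k$ and
$b_k$. The restriction of $\sigma_t$ to $P$ does not depend on $t$. By (M3) and
the identities $\sigma_t a_k = -\sigma_t b_k = \delta^{n-k}z^k$,
\begin{equation}\label{onto}
\sigma_t(P) \text{ is the space of all real polynomials of degree at most } m.
\end{equation}

\medskip
\noindent {\bf Step 2.} The forms
$\beta_t(x,y) = \varphi_t(\sigma_t x \cdot \sigma_t y)$ converge to $\beta$ in
norm.

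\medskip
Since $\varphi_t$ has order at most $m$,
$$
\beta_t(x,y) = \varphi_t\big((\pi x + \alpha x)(\pi y + \alpha y)\big)
 + \varphi_t(f_1 r_t) + \varphi_t(f_2 r_t^2).
$$
Here $f_1$ and $f_2$ are polynomials of degree at most $2m$ whose coefficients
are bounded bilinear forms in $(x,y)$ that do not depend on $t$. By
Lemma~\ref{moments}, $\beta_t$ converges in norm to the form
$\varphi\big((\pi x + \alpha x)(\pi y + \alpha y)\big)$. This form equals
$\beta$, because $\alpha$ takes its values in $z^{n+1}\R[z]$.

\medskip
\noindent {\bf Step 3.} Splitting the error into positive vectors.

\medskip
Put
$$
\rho_t = v + \delta g_0 - e^{t\wA}u.
$$
By freshness, $\sigma_t u = p$ and $\sigma_t v = q$. So (\ref{intertwine}) gives
$$
\sigma_t \rho_t \equiv q + r_t - e^{tz}p = 0 \pmod{z^{m+1}},
$$
that is, $\sigma_t\rho_t = 0$. Moreover, $\|\rho_t\| = O(t^N)$ and
$\|\sigma_t\| = O(t^m)$.

By (\ref{onto}), we can fix preimages in $P$ of the polynomials $\pm z^k$,
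$0 \leq k \leq m$. A nonnegative combination of them gives $s_t \in P$ with
$$
\sigma_t s_t = -\sigma_t(\rho_t^+) \ \ \text{ and } \ \ \|s_t\| = O(t^{N+m}).
$$
Let $C = N+m+1$ and define
$$
c_{1,0} = t^{-C}(\rho_t^+ + s_t), \ \ \ \ c_{2,0} = t^{-C}(\rho_t^- + s_t).
$$
These vectors lie in $D \cap E_+$ and have norm at most $1$ for large $t$. They
satisfy
\begin{equation}\label{split}
\sigma_t c_{1,0} = \sigma_t c_{2,0} = 0
\ \ \text{ and } \ \ \rho_t = t^C (c_{1,0} - c_{2,0}).
\end{equation}

\medskip
\noindent {\bf Step 4.} The new model.

\medskip
Take $L$ and $h$ from Lemma~\ref{laurent}, applied to $C$ and $N$ with
$\F = \R$. Choose distinct vectors $c_{j,k}$ ($j \in \{1,2\}$,
$1 \leq k \leq L$) among the $e_l$ whose index is fresh and not in $G$. These
vectors do not depend on $t$, and both $\wA$ and $\sigma_t$ vanish on them. For
$\eta > 0$, let
$$
A'x = \wA x + \eta \sum_{j=1}^{2} \sum_{k=1}^{L} c_{j,k}^*(x)\, c_{j,k-1}.
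$$
Fix $\eta$ so small that $\|A' - \wA\| < \eps/2$ for all large $t$.

Consider the ideal
$$
E_0 = \{x \in E : c_{j,k}^*(|x|) = 0 \text{ for } j \in \{1,2\}
      \text{ and } 1 \leq k \leq L\}.
$$
It contains $u$, $v$, $g_0$, the cone $P$ and the range of $\wA$. It therefore
contains $c_{1,0}$ and $c_{2,0}$. We have $A' = \wA$ on $E_0$ and
$(A')^{L+1}(E) \subset E_0$, so $A'$ is nilpotent. By (\ref{split}),
$\sigma_t A' = \sigma_t \wA$.

In view of (\ref{intertwine}) and (\ref{onto}), $A'$ and $\sigma_t$ satisfy
(M1)--(M3) with $m$ in place of $n$. They depend on finitely many coordinates,
and each $A'e_i$ lies in $D \cap E_+$. Together with $\varphi_t$, they thus
define a model of order $m$, with operator $A'$ and form $\beta' = \beta_t$.

\medskip
\noindent {\bf Step 5.} Cancelling the error.

\medskip
For $j \in \{1,2\}$, define a linear map $\Lambda_j : z^{-L}\R[[z]] \to E$ by
$$
\Lambda_j\Big(\sum_{k \geq -L} f_k z^k\Big)
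 = \sum_{k=1}^{L} f_{-k}\,\eta^{-k} c_{j,k}
 + \sum_{k=0}^{N-1} f_k\, \wA^k c_{j,0}.
$$
Then $A'\Lambda_j(f) = \Lambda_j(zf)$, and so
$e^{tA'}\Lambda_j(f) = \Lambda_j(e^{tz}f)$. Put
$x_j = t^C \Lambda_j\big(h(tz)\big)$. By Lemma~\ref{laurent},
$$
x_j = \sum_{k=C+1}^{L} h_k\, t^{C-k}\eta^{-k} c_{j,k}
\ \ \text{ and } \ \
e^{tA'}x_j = t^C c_{j,0} + \sum_{k=C+1}^{L} h_k'\, t^{C-k}\eta^{-k} c_{j,k}.
$$
Both sums have norm $O(1/t)$. Hence $u' = u + x_1 - x_2$ satisfies
$\|u' - u\| = O(1/t)$. Since $u \in E_0$, (\ref{split}) yields
$$
e^{tA'}u' = e^{t\wA}u + \rho_t + O(1/t) = v + \delta g_0 + O(1/t).
$$
All four inequalities of the lemma now hold when the integer $t$ is large
enough.
\end{proof}

We can now prove that $(H1)$ implies $(H4)$ and $(H5)$. Fix $\eps > 0$. Begin
with the model of order $0$ given by
$$
F = \{1,2\}, \ \ \ y_1 = y_2 = 0, \ \ \ \pi_1 = 1, \ \ \ \pi_2 = -1, \ \ \
\varphi(f) = f(0).
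$$
Its operator is $A^{(0)} = 0$, and its form satisfies
$\beta^{(0)}(e_1,e_1) = 1$. Let $\mathcal{B}_0$ be the closed ball of operators
with center $0$ and radius $\eps/2$.

Let $(U_j,V_j)_{j \in \N}$ list all pairs of sets from a countable base of $E$
consisting of nonempty open sets. For each $j$, the set
$$
\mathcal{O}_j = \{S : e^{tS}(U_j) \cap V_j \neq \emptyset
                     \text{ for some } t \in \N\}
$$
is open in the operator norm. Using Lemma~\ref{step} repeatedly, we find models
with operators $A^{(j)}$ and forms $\beta^{(j)}$, and closed balls
$\mathcal{B}_j$ centered at $A^{(j)}$ with positive radius at most $2^{-j}$,
such that
$$
\mathcal{B}_j \subset \mathcal{B}_{j-1} \cap \mathcal{O}_j
\ \ \text{ and } \ \
\|\beta^{(j)} - \beta^{(j-1)}\| \leq 2^{-j-1}\|e_1\|^{-2}.
$$
The limit $A = \lim A^{(j)}$ is positive and compact, has norm less than $\eps$,
and belongs to every $\mathcal{O}_j$. Thus $e^A$ is topologically transitive.
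So both $e^A$ and the semigroup $(e^{tA})_{t \geq 0}$ are hypercyclic.

The limit $\beta = \lim \beta^{(j)}$ is a bounded bilinear form with
$\beta(e_1,e_1) \geq 1/2$, and the pair $(A,\beta)$ satisfies
(\ref{symmetric}). Consequently,
\begin{equation}\label{obstruction}
\beta(e^{tA}x,y) = \beta(x,e^{tA}y) \ \ \ \ (x,y \in E, \ t \geq 0).
\end{equation}
Choose open balls $U$ about $e_1$ and $V$ about $0$ such that $\beta > 1/4$ on
$U \times U$ and $|\beta| < 1/4$ on $V \times V$. By (\ref{obstruction}), no
operator $e^{tA} \oplus e^{tA}$ maps a point of $U \times V$ into $V \times U$.
Therefore neither the semigroup nor the operator $e^A$ is weakly mixing.

%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Corollary \ref{classical}}

If $e$ is a strong unit of $E$, then $[-e,e]$ is a neighborhood of $0$, so some
multiple $\lambda e$ dominates the unit ball. An infinite-dimensional
$L^p(\mu)$ contains disjoint positive unit vectors $f_1,f_2,\ldots$. A strong
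unit would give $f_1 + \cdots + f_n \leq \lambda e$, and hence
$n^{1/p} \leq \lambda\|e\|$ for every $n$, which is impossible. A strong unit
$e$ of $C_0(\Omega)$ would be strictly positive and would have infimum $0$, so no
multiple of it could dominate $\sqrt{e}$.

Thus $(H5)$ holds in both cases. By a theorem of Conejero, M\"uller and Peris
\cite{CMP}, every operator $T_t$, $t > 0$, of a hypercyclic $C_0$-semigroup on a
Banach space is hypercyclic.

%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Theorem \ref{complex}}

We follow the proof that $(H1)$ implies $(H5)$, with $\F = \C$. Take the
canonical vectors $e_k$ and functionals $e_k^*$, and let $D$ be the space of
finitely supported sequences. In the definition of a model, allow arbitrary
$y_i \in D$ and complex polynomials $\pi_i$, and replace (M3) by the requirement
that the $\pi_i$ span the polynomials of degree at most $n$.

The order entered the proof of Lemma~\ref{step} only through two decompositions,
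and neither is needed now. In Step~1, replace
$\lambda_i^+ a_{n+1} + \lambda_i^- b_{n+1}$ by $\lambda_i a_{n+1}$, and let $P$
be the linear span of its generators. In Step~3, take $c_{1,0} = t^{-C}\rho_t$
and $c_{2,0} = 0$. Lemmas~\ref{moments} and~\ref{laurent} were proved over both
fields, so the remaining steps are unchanged.

The passage to the limit gives a hypercyclic semigroup $(e^{tA})_{t \geq 0}$ and
a bounded complex bilinear form $\beta$ that satisfies (\ref{obstruction}) and
$|\beta(e_1,e_1)| \geq 1/2$. The last paragraph of the proof of
Theorem~\ref{main}, applied to $|\beta|$, shows that this semigroup is not
weakly mixing.

%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Theorem \ref{homo}}

We use the following criterion (see \cite{BG} and \cite[Section~2.5]{GEP}). An
operator $T$ is weakly mixing if, for all nonempty open sets $U,V$ and every
neighborhood $W$ of $0$, some $n$ satisfies both
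$T^n(U) \cap W \neq \emptyset$ and $T^n(W) \cap V \neq \emptyset$. It therefore
suffices to find, for given $u,v \in E$ and $\eps > 0$, a power $S = T^n$ and
vectors $u',h$ such that
\begin{equation}\label{threesets}
\max\big\{\|u'-u\|,\ \|Su'\|,\ \|h\|,\ \|Sh - v\|\big\} < 2\eps.
\end{equation}

For $y \in E$ and $w \in E_+$, write $[y]_w = (y \wedge w) \vee (-w)$. This
vector has modulus at most $w$, and it equals $y$ when $|y| \leq w$. Moreover,
$$
\big\|[y]_w - [y']_{w'}\big\| \leq \|y - y'\| + \|w - w'\|.
$$
Let $w = |u| + |v|$. By topological transitivity, there are $x \in E$ and a
power $S = T^n$ with
$$
\|x - w\| < \eps \ \ \text{ and } \ \ \|Sx + w\| < \eps.
$$
Then $\|x^+ - w\| < \eps$ and $\|x^-\| < \eps$. The vector $u_0 = [u]_{x^+}$
satisfies $\|u_0 - u\| < \eps$ and $|Su_0| \leq S(x^+)$.

Suppose first that $T$ is a lattice homomorphism. Then $S(x^+) = (Sx)^+$ has
norm less than $\eps$, and $S(x^-) = (Sx)^-$ is within $\eps$ of $w$. Since $T$
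is hypercyclic, $S$ has dense range, so there is $y$ with $\|Sy - v\| < \eps$.
Put $u' = u_0$ and $h = [y]_{x^-}$. Then $\|h\| < \eps$, and
$Sh = [Sy]_{S(x^-)}$ is within $2\eps$ of $[v]_w = v$. This proves
(\ref{threesets}).

Suppose now that $T$ is almost interval preserving. Then so is $S$, and hence
$S[-x^-,x^-]$ is dense in $[-b,b]$, where $b = S(x^-)$. Put $b_0 = S(x^+) + w$,
and note that $\|b - b_0\| = \|Sx + w\| < \eps$. If $|y| \leq b_0$, then
$\|[y]_b - y\| < \eps$. So there is a vector $h_y$ with
$$
|h_y| \leq x^- \ \ \text{ and } \ \ \|Sh_y - y\| < 2\eps.
$$
This applies to $y = v$ and to $y = Su_0$. The vectors $h = h_v$ and
$u' = u_0 - h_{Su_0}$ satisfy (\ref{threesets}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Counterexamples}\label{examples}

\subsection*{Irreducibility does not force weak mixing}

One might hope to recover weak mixing by assuming that the semigroup has no
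nontrivial closed invariant ideal. The following example has a much stronger
property.

\begin{example}\label{irreducible}
For $1 \leq p < \infty$, the real space $\ell^p$ carries a uniformly continuous
hypercyclic semigroup $(T_t)_{t \geq 0}$ that is not weakly mixing, and such
that all matrix entries of $T_t$ are strictly positive for every $t > 0$.

Let $X = \ell^p$ and take $A$ as in $(H5)$ with $\|A\| < 1/2$. Let $R$ be a rank
one operator on $X$ with strictly positive matrix entries and $\|R\| < 1/4$.
Identify $\ell^p$ with the $\ell^p$-sum of countably many copies of $X$, and
write its elements as $(x',x'',x_1,x_2,\ldots)$. With $x_0 = x' + x''$, define
a positive operator $Q$ by
$$
(Qx)' = Ax' + \tfrac12(x_1 + Rx_0), \ \ \ \
(Qx)'' = Ax'' + \tfrac12(x_1 + Rx_0),
$$
$$
(Qx)_k = x_{k+1} + 2^{-k}Rx_0 \ \ \ \ (k \geq 1).
$$
Put $T_t = e^{tQ}$. In the directed graph of the matrix of $Q$, every coordinate
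leads to a coordinate of $x'$, and each coordinate of $x'$ leads to all
coordinates. Hence all entries of $T_t$ are strictly positive for $t > 0$.

\medskip
\noindent {\bf Step 1.} $Q$ is similar to $A \oplus B$, where $B$ is the
backward shift on $Y = \ell^p(\N \cup \{0\};X)$.

\medskip
In the variables $x' - x''$ and $(x_k)_{k \geq 0}$, the operator $Q$ becomes
$A \oplus M$, where
$$
(Mx)_k = x_{k+1} + C_k x_0, \ \ \ \ C_0 = A + R, \ \ \ \
C_k = 2^{-k}R \ \ (k \geq 1).
$$
Since $\sum_k \|C_k\| < 1$, the formula
$(\Psi y)_k = y_k - \sum_{j<k} C_j\, y_{k-1-j}$ defines an invertible operator on
$Y$. Moreover,
$$
(M\Psi y)_k = y_{k+1} - \sum_{j<k} C_j\, y_{k-j} = (\Psi By)_k.
$$
Thus $M$ is similar to $B$.

\medskip
\noindent {\bf Step 2.} For all nonempty open sets $U,V \subset Y$, we have
$e^{tB}(U) \cap V \neq \emptyset$ for all large $t$.

\medskip
This is a known property of backward shifts (see \cite[Chapter~2]{BM}), and it
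follows quickly from Lemma~\ref{laurent}. Take $u \in U$ and $v \in V$ with
$B^Nu = B^Nv = 0$ for some $N$, and put $w_t = v - e^{tB}u$. Then $B^Nw_t = 0$
and $\|w_t\| = O(t^N)$. Let $S$ be the forward shift on $Y$, and apply
Lemma~\ref{laurent} with $C = N$. The vectors
$y_t = \sum_{k=N+1}^{L} h_k t^{-k} S^k w_t$ tend to $0$, and
$$
e^{tB}(u + y_t) = v + \sum_{k=N+1}^{L} h_k' t^{-k} S^k w_t \to v.
$$

\medskip
\noindent {\bf Step 3.} $(T_t)_{t \geq 0}$ is hypercyclic and is not weakly
mixing.

\medskip
The operator $e^A$ is hypercyclic, so any two nonempty open subsets of $X$ are
connected by $e^{tA}$ for arbitrarily large $t$. By Step~2,
$(e^{tA} \oplus e^{tB})_{t \geq 0}$ is topologically transitive. It is not weakly
mixing, because its factor $(e^{tA})_{t \geq 0}$ is not. Step~1 transfers both
properties to $(T_t)_{t \geq 0}$.
\end{example}

\subsection*{The role of the order in Theorem~\ref{main}}

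Condition $(H1)$ is not a property of the underlying Banach space.

\begin{example}
The lattice $c_0$ and the lattice $c$ of convergent sequences are isomorphic as
Banach spaces. The first satisfies all the conditions of Theorem~\ref{main}. The
second has a strong unit, so it carries no positive hypercyclic operator.
\end{example}

\subsection*{The role of real scalars in Theorem~\ref{main}}

The semigroups of Theorem~\ref{complex} cannot be chosen to be positive. This
rests on a known observation about complexifications (see \cite{BP}).

\begin{example}\label{scalars}
A positive operator on the complex Banach lattice $E + iE$ is the
complexification $T_{\C}$ of a positive operator $T$ on $E$, and $T_\C$ is
topologically conjugate to $T \oplus T$. If $T_\C$ is hypercyclic, then $T$ is
weakly mixing. By Furstenberg's theorem (see \cite[Chapter~1]{GEP}), all finite
direct sums of copies of $T$ are then hypercyclic, so $T_\C$ is weakly mixing.
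The same argument applies to positive $C_0$-semigroups, by \cite{CMP}.

Thus $(H4)$ and $(H5)$ fail on every complex Banach lattice. On the other hand,
the operators in $(H4)$ are positive hypercyclic operators whose
complexifications are not hypercyclic.
\end{example}

\subsection*{The conclusion of Theorem~\ref{homo}}

Weak mixing cannot be replaced by mixing in Theorem~\ref{homo}, even when both
hypotheses hold.

\begin{example}
Choose weights $w_k \in \{1/2,2\}$ such that the products $w_1 \cdots w_n$ are
unbounded and equal $1$ for infinitely many $n$. The operator
$T(x_0,x_1,\ldots) = (w_1x_1,w_2x_2,\ldots)$ on $\ell^p$ is a lattice
homomorphism, and it maps $[0,x]$ onto $[0,Tx]$ for every $x \geq 0$. It is
hypercyclic by Salas's characterization \cite{S}. Whenever
$w_1 \cdots w_n = 1$, the power $T^n$ maps the open unit ball into the half-space
$\{x_0 < 1\}$. Hence $T$ is not mixing.
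\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
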